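\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale={0.8,0.85}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\kM}{\mathsf{kM}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\EQ}{\textsf{$\exists\V$-EQUILIBRIUM}}

\begin{document}

\title{The Complexity of Risk-Averse Equilibria\\ through Safe Strategies and Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that each player of a game minimizes $\V=\E+\R$, the
\emph{expectation} of her cost plus a \emph{risk} term that is positive
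unless the cost is certain. Mavronicolas and Monien proved that it is
strongly $\NP$-hard to decide whether such players have an equilibrium,
even with two strategies or with two players. We give short,
self-contained proofs of both results. Each is a direct reduction from the
existence of a \emph{kernel} in a digraph, and each works by offering the
players a \emph{safe} strategy of fixed cost. The new proofs also need fewer
hypotheses:
\begin{itemize}
\item \underline{Two strategies:}
Hardness for \emph{player-specific scheduling games on two ordered links}
holds for every $\V$ with the \emph{Weak-Equilibrium-for-Expectation}
property. It also holds whenever $\R$ is a positive combination of even
moments, of any orders, whether concave or not.

\item \underline{Two players:}
Hardness holds for every $\V$ with the
\emph{Weak-Equilibrium-for-Expectation} property, with no further condition.
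The reduction produces a symmetric game that does not depend on $\V$.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Risk and the Existence of Equilibria}

Players who minimize expected cost always have a mixed
equilibrium~\cite{N51}. Players who also dislike risk may refuse to randomize,
and Crawford~\cite{C90} showed that equilibria can then disappear. Fiat and
Papadimitriou~\cite{FP10} asked how hard it is to tell whether they do.

Mavronicolas and Monien~\cite{MM16} studied this question, called \EQ, for
valuations $\V=\E+\R$ whose risk term $\R$ is zero for a certain cost and
positive for an uncertain one. Their central hypothesis is the
\emph{Weak-Equilibrium-for-Expectation} property, which says that a best
response mixes only strategies of equal expected cost.

\subsection{Safe Strategies}

Reductions to \EQ\ are laborious because they must rule out unintended mixed
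equilibria, whose risk is hard to evaluate. We avoid evaluating it. Suppose a
player has a \emph{safe} strategy, which costs her $c$ whatever the others do.
If her expected cost at equilibrium is at least $c$, then she cannot afford any
risk, and so she pays exactly $c$ on every outcome. Under
\emph{Weak-Equilibrium-for-Expectation}, this happens as soon as she uses the
safe strategy at all. We design games in which the cost $c$ occurs in few
places, so that a player who always pays $c$ reveals the supports of the
equilibrium.

\subsection{Complexity Results}

We reprove Theorems 4.6, 5.1 and 5.12 of~\cite{MM16}, numbered as in the arXiv
version. No result of that paper is used in our proofs.

\subsubsection{Two Strategies}

Theorem 4.6 of~\cite{MM16} gives strong $\NP$-hardness for player-specific
scheduling games on two ordered links, when $\R$ is the variance, the standard
deviation, or a concave non-negative combination of the moments of orders
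$2,4,6,8$. Its proof expands the moments over integer partitions and groups the
terms to show that a mixing player has only pure neighbors. It then passes
through a new partition problem and a five-player gadget.

Our Theorem~\ref{thm:links} contains this result. The game has one player per
vertex of a digraph, and one more player whose presence puts a fixed price on
the first link. The only calculation with higher moments is a one-line lower
bound, which needs neither concavity nor a limit on the order.

\subsubsection{Two Players}

Theorem 5.1 of~\cite{MM16} gives strong $\NP$-hardness for two players. It
assumes \emph{Weak-Equilibrium-for-Expectation} together with a parameter
$\delta$ satisfying three conditions: two inequalities for $\V$, and the absence
of equilibria in a version of Crawford's game. Seven lemmas analyze the
reduction. Three more verify the conditions for concrete valuations, which
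yields Theorem 5.12 there.

Our Theorem~\ref{thm:players} drops $\delta$ and all three conditions. Its
proof evaluates $\R$ only on certain costs, where it is zero. The concrete
result, Theorem~\ref{thm:concrete}, is then immediate.

\subsection{Summary and Related Work}

The framework is that of~\cite{MM16}, and so is the idea of using a riskless
deviation to force zero risk. Our two-player game, like theirs, descends from
the reduction of Conitzer and Sandholm~\cite{CS08}. From it we keep the
strategies that punish an opponent whose support misses a given set, the
fallback strategy, and the argument that adds up the two players' costs. In
\cite{MM16} the fallback is expanded into a copy of Crawford's game. Here it is
a single strategy of constant cost, and two zero entries prevent the players
from settling on it. This change is the source of the simplification.

Player-specific scheduling games and \emph{Weak-Equilibrium-for-Expectation}
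come from~\cite{MM15}. That paper also has a transformation that eliminates
non-pure $(\E+\Var)$-equilibria on two links, which is close in spirit to
Lemma~\ref{lem:half}. Our scheduling game imitates the best-shot public goods
game on a digraph. Pure equilibria of that game are known to correspond to
kernels, and their existence is $\NP$-complete; see~\cite{PP21,K25}. What we add
is its realization on two ordered links, and the proof that mixed equilibria of
risk-averse players also yield kernels.

Among later works, \cite{MM17} proves hardness for Conditional Value-at-Risk,
again with Crawford's game as a gadget, and~\cite{GMM20} constructs games with
two cost values and no equilibrium. The chapter~\cite{MM18} announces strong
$\NP$-hardness for two players under very mild assumptions on $\V$. Its full
text was not available to us. We therefore compare proofs with~\cite{MM16} and
claim no priority for the weaker hypotheses of Theorem~\ref{thm:players}.

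\subsection{Paper Organization}

Definitions are collected in Section~\ref{sec:framework}, and three elementary
facts about best responses in Section~\ref{sec:equilibria}.
Section~\ref{sec:links} treats two strategies and Section~\ref{sec:players} two
players. Section~\ref{sec:epilogue} has closing remarks.

\section{Games, $(\E+\R)$-Valuations and Kernels}
\label{sec:framework}

\subsection{Games}

A \emph{game} has finitely many players. Player $i$ has a finite set $S_i$ of
\emph{strategies} and pays a \emph{cost} $\mu_i(\s)$ on each \emph{profile}
$\s\in\prod_j S_j$. We need only games with non-negative costs. A \emph{mixed
strategy} $p_i$ is a distribution on $S_i$, with \emph{support} $\sigma(p_i)$;
we identify a strategy with the point mass on it. In a \emph{mixed profile}
$\p=(p_i,\p_{-i})$ the players draw independently, and $\p(\s)$ is the
probability of $\s$. Player $i$ \emph{pays $c$ surely} under $\p$ if
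$\mu_i(\s)=c$ whenever $\p(\s)>0$.

\subsection{$(\E+\R)$-Valuations}

A \emph{valuation} $\V$ assigns, in every game, a real number $\V_i(\p)$ to each
player $i$ and mixed profile $\p$. The basic example is the \emph{expectation}
$\E_i(\p)=\sum_{\s}\p(\s)\mu_i(\s)$.

\begin{definition}[$(\E+\R)$-Valuation~\cite{MM16}]
We call $\V=\E+\R$ an \emph{$(\E+\R)$-valuation} if $\R$ satisfies
\emph{Risk-Positivity}: $\R_i(\p)=0$ when player $i$ pays some amount surely
under $\p$, and $\R_i(\p)>0$ otherwise.
\end{definition}

Continuity of $\R$ is also assumed in~\cite{MM16}, but we do not use it. Write
\[
\kM_i(\p)=\sum_{\s}\p(\s)\bigl(\mu_i(\s)-\E_i(\p)\bigr)^k,\qquad
\Var=\mathsf{2M},\qquad \SD=\sqrt{\Var}.
\]
For $\nu(x)=x^r$ with $r\ge2$, write
$\V^\nu_i(\p)=\bigl(\sum_{\s}\p(\s)\mu_i(\s)^r\bigr)^{1/r}$. The concrete
valuations of~\cite{MM16} for two players are
\begin{equation}\label{eq:concrete}
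\E+\gamma\Var,\qquad \E+\gamma\SD,\qquad
\lambda(\E+\gamma\Var)+(1-\lambda)\V^\nu
\qquad(\gamma>0,\ 0<\lambda\le1).
\end{equation}
All three are $(\E+\R)$-valuations. For the third, note that $\V^\nu\ge\E$ by
Jensen's inequality, with equality on a sure cost.

A \emph{moment sum} is a finite sum $\R=\sum_k\alpha_k\,\kM$ over even $k\ge2$,
with coefficients $\alpha_k\ge0$ that are not all zero. The last requirement is
exactly what \emph{Risk-Positivity} demands of such a sum.

\subsection{Kernels}

Let $D$ be a digraph without loops on the vertex set $[n]$, where $n\ge2$. Two
vertices are \emph{adjacent} if an arc joins them in either direction; in
particular, no vertex is adjacent to itself. Let $N[v]$ consist of $v$ and its
out-neighbors. A \emph{kernel} is a set of pairwise non-adjacent vertices that
meets $N[v]$ for every $v$. The problem \textsf{KERNEL} asks whether $D$ has
one. We include the standard proof of its hardness.

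\begin{proposition}[Chv\'atal~\cite{C73}]
\textsf{KERNEL} is $\NP$-hard.
\end{proposition}

\begin{proof}
Given an instance of \textsf{SAT}, put a directed $2$-cycle on the two literals
of each variable. For each clause add a directed triangle, with arcs from all
three of its vertices to all literals of the clause. The true literals of a
satisfying assignment form a kernel. Conversely, a kernel contains exactly one
literal of each variable. It also contains a literal of each clause, since
otherwise it would induce a kernel of that clause's triangle, and a directed
triangle has none.
\end{proof}

\section{Equilibria and Their Properties}
\label{sec:equilibria}

\subsection{$\V$-Equilibrium}

A mixed strategy $p_i$ is a \emph{best response} to $\p_{-i}$ if it minimizes
$\V_i(\cdot,\p_{-i})$ over all mixed strategies. A \emph{$\V$-equilibrium} is a
mixed profile made of best responses, and \EQ\ asks whether a given game has
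one. From now on, $\V$ is an $(\E+\R)$-valuation. The following test will
certify the equilibria we construct.

\begin{lemma}\label{lem:test}
If player $i$ pays $c$ surely under $\p$, and $\E_i(\ell,\p_{-i})\ge c$ for all
$\ell\in S_i$, then $p_i$ is a best response to $\p_{-i}$.
\end{lemma}

\begin{proof}
Every mixed strategy $q$ has
$\V_i(q,\p_{-i})\ge\E_i(q,\p_{-i})\ge c=\V_i(\p)$.
\end{proof}

\subsection{The Weak-Equilibrium-for-Expectation Property}

\begin{definition}[\cite{MM15,MM16}]
We say that $\V$ has the \emph{Weak-Equilibrium-for-Expectation} property if, in
every game and for every best response $p_i$ to any $\p_{-i}$, the value
$\E_i(\ell,\p_{-i})$ is the same for all $\ell\in\sigma(p_i)$.
\end{definition}

\begin{proposition}[\cite{MM15,MM16}]\label{prop:wee}
The valuations in \eqref{eq:concrete} have the
Weak-Equilibrium-for-Expectation property.
\end{proposition}

\begin{proof}
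Fix $\p_{-i}$, and suppose that two strategies in $\sigma(p_i)$ have different
expected costs. Moving a small probability from one to the other, in either
direction, gives mixed strategies $q^+$ and $q^-$ with midpoint $p_i$ and with
different expected costs.

The expectation of any power of the cost is affine in the player's mixed
strategy. Thus $\Var_i$ is an affine function minus $\E_i^2$, and its value at
$p_i$ strictly exceeds its average over $q^+,q^-$. The same follows for $\SD_i$,
because the square root is strictly increasing and concave. Moreover, $\E_i$ is
affine, and $\V_i^\nu$ is concave, being the $r$-th root of an affine function.
In all three cases, then, the value of $\V_i$ at $p_i$ strictly exceeds its
average over $q^+,q^-$. So $p_i$ is not a best response.
\end{proof}

\subsection{The Safe-Strategy Property}

Given $\p_{-i}$, call a strategy $\ell\in S_i$ \emph{safe at price $c$} if player
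$i$ pays $c$ surely under $(\ell,\p_{-i})$.

\begin{lemma}[The Safe-Strategy Property]\label{lem:safe}
Let $p_i$ be a best response to $\p_{-i}$, and let $\ell$ be safe at price $c$.
\begin{enumerate}
\item[{\sf (1)}] $\E_i(\p)\le\V_i(\p)\le c$.
\item[{\sf (2)}] If $\E_i(\p)=c$, then player $i$ pays $c$ surely under $\p$.
\item[{\sf (3)}] If $\ell\in\sigma(p_i)$ and $\V$ has the
Weak-Equilibrium-for-Expectation property, then player $i$ pays $c$ surely
under $\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Risk-Positivity} gives $\E_i(\p)\le\V_i(\p)$ and $\V_i(\ell,\p_{-i})=c$,
whence {\sf (1)}. If $\E_i(\p)=c$, then {\sf (1)} forces $\R_i(\p)=0$, whence
{\sf (2)}. In {\sf (3)}, every supported strategy has the same expected cost $c$
as $\ell$, so {\sf (2)} applies.
\end{proof}

\section{Two Strategies}
\label{sec:links}

\subsection{Player-Specific Scheduling Games}

In a \emph{player-specific scheduling game} on two links, every player picks
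link $1$ or link $2$. The game is given by integer \emph{weights}
$\omega(i,j,\ell)$, and
\[
\mu_i(\s)=\sum_{j\,:\,s_j=s_i}\omega(i,j,s_i),
\]
where the sum includes $j=i$. The links are \emph{ordered} if each pair $(i,j)$
satisfies $\omega(i,j,1)<\omega(i,j,2)$ or has both weights zero.

\subsection{$\NP$-Hardness Result}

\begin{theorem}\label{thm:links}
Let $\V$ be an $(\E+\R)$-valuation such that
{\sf (a)} $\V$ has the Weak-Equilibrium-for-Expectation property, or
{\sf (b)} $\R$ is a moment sum.
On player-specific scheduling games with two ordered links, \EQ\ is strongly
$\NP$-hard.
\end{theorem}

By Proposition~\ref{prop:wee}, Case {\sf (a)} covers $\R=\Var$ and $\R=\SD$.
Case {\sf (b)} covers the concave combinations of moments of orders $2,4,6,8$.
So the theorem contains~\cite[Theorem 4.6]{MM16}.

\begin{proof}
In Case {\sf (a)}, let $L=1$. In Case {\sf (b)}, fix $k$ with $\alpha_k>0$ and a
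positive integer $L$ with $\alpha_k(L/2)^k>L$, which exists since $k\ge2$. The
constant $L$ depends only on $\V$.

Given a digraph $D$, take one player for each vertex $v\in[n]$ and an extra
player $0$. The weights below make the links ordered.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Pair $(i,j)$ & $\omega(i,j,1)$ & $\omega(i,j,2)$\\
\hline\hline
$(0,0)$ & $0$ & $1$\\
$(v,0)$, for a vertex $v$ & $L$ & $2L$\\
$(v,u)$, for an arc $v\to u$ & $0$ & $2L$\\
any other pair & $0$ & $0$\\
\hline
\end{tabular}
\end{center}
Player $0$ pays $0$ on link $1$ and $1$ on link $2$, so link $1$ is always her
unique best response. With her there, a vertex $v$ pays $L$ on link $1$, which is
therefore safe at price $L$. On link $2$, she pays $2L$ times the number of her
out-neighbors on link $2$; this is either $0$ or at least $2L$.

Suppose that $D$ has a kernel. Put its vertices on link $2$ and all other players
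on link $1$. A vertex in the kernel pays $0$. A vertex outside pays $L$, and would
pay at least $2L$ on link $2$. By Lemma~\ref{lem:test}, this is a
$\V$-equilibrium.

Conversely, let $\p$ be a $\V$-equilibrium. Put $t_v=p_v(2)$ and
$K=\{v\in[n]:t_v>0\}$. No $v\in K$ pays $L$ surely, so
Lemma~\ref{lem:safe}{\sf (1)} and {\sf (2)} give
\begin{equation}\label{eq:below}
\E_v(\p)<L\qquad\text{for all }v\in K.
\end{equation}

\begin{lemma}\label{lem:half}
Every $v\in K$ has $t_v\ge\frac12$.
\end{lemma}

\begin{proof}
In Case {\sf (a)}, since $v$ does not pay $L$ surely,
Lemma~\ref{lem:safe}{\sf (3)} excludes link $1$ from her support. So $t_v=1$.

In Case {\sf (b)}, suppose that $0<t_v<\frac12$. Then
$L/2<(1-t_v)L\le\E_v(\p)<L$. Hence every cost she can incur on link $2$ differs
from $\E_v(\p)$ by at least $L/2$, and
\[
\V_v(\p)\ \ge\ (1-t_v)L+\alpha_k\,t_v\,(L/2)^k\ >\ L.
\]
This contradicts Lemma~\ref{lem:safe}{\sf (1)}.
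\end{proof}

If an arc $v\to u$ had both ends in $K$, then link $2$ would cost $v$ at least
$2Lt_u\ge L$ in expectation. As link $1$ costs $L$, this contradicts
\eqref{eq:below}. If $K$ missed some $N[v]$, then $v$ would pay $L$ although link
$2$ is safe at price $0$, contrary to Lemma~\ref{lem:safe}{\sf (1)}. So $K$ is a
kernel.

The game is built in polynomial time and its weights are at most $2L$, so the
hardness is strong.
\end{proof}

\section{Two Players}
\label{sec:players}

\subsection{General $\NP$-Hardness Result}

\begin{theorem}\label{thm:players}
For every $(\E+\R)$-valuation $\V$ with the Weak-Equilibrium-for-Expectation
property, \EQ\ is strongly $\NP$-hard on symmetric games with two players.
\end{theorem}

\begin{proof}
Given a digraph $D$ on $[n]$, each player gets $2n+1$ strategies: the
\emph{vertices} $v\in[n]$, a \emph{challenge} $v^*$ for each vertex $v$, and a
\emph{fallback} $\f$. A player who uses $a$ while her opponent uses $b$ pays
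$\mu(a,b)$, defined as follows, where $u$ and $v$ range over vertices.
\begin{center}
\begin{tabular}{|c|c|l|c|}
\hline
$a$ & $b$ & Condition & $\mu(a,b)$\\
\hline\hline
$v$ & $u$ & $u$ and $v$ are not adjacent & $1$\\
$v^*$ & $u$ & $u\in N[v]$ & $n$\\
$v^*$ & $u$ & $u\notin N[v]$ & $0$\\
\hline
$\f$ & any & & $1$\\
$1^*$ & $\f$ & & $0$\\
$2^*$ & $1^*$ & & $0$\\
\hline
\multicolumn{3}{|l|}{all remaining cases} & $2$\\
\hline
\end{tabular}
\end{center}
Thus $\f$ is always safe at price $1$. We use two more features of the table.
\begin{enumerate}
\item[{\sf (P.1)}] If $a\ne\f$ and $b\ne\f$, then $\mu(a,b)+\mu(b,a)\ge2$.
Indeed, for such a pair, $\mu(a,b)=0$ implies $\mu(b,a)=2$.
\item[{\sf (P.2)}] If $a\ne\f$ and $\mu(a,b)=1$, then $a$ and $b$ are
non-adjacent vertices. (Recall that $n\ge2$.)
\end{enumerate}

Suppose that $D$ has a kernel $K$, and let both players choose uniformly from
$K$. Both pay $1$ surely. A vertex or the fallback never costs less than $1$, and
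a challenge $v^*$ has expected cost $n\,|K\cap N[v]|/|K|\ge1$. By
Lemma~\ref{lem:test}, this is a $\V$-equilibrium.

Conversely, let $\p=(p_1,p_2)$ be a $\V$-equilibrium, with supports
$X=\sigma(p_1)$ and $Y=\sigma(p_2)$. By Lemma~\ref{lem:safe}{\sf (1)},
\begin{equation}\label{eq:one}
\E_1(\p)\le1\qquad\text{and}\qquad\E_2(\p)\le1.
\end{equation}

\begin{lemma}\label{lem:vertices}
The sets $X$ and $Y$ consist of vertices, and no vertex of $X$ is adjacent to a
vertex of $Y$.
\end{lemma}

\begin{proof}
First, some player pays $1$ surely. If a player has $\f$ in her support, this is
Lemma~\ref{lem:safe}{\sf (3)}. If neither does, then
$\E_1(\p)+\E_2(\p)\ge2$ by {\sf (P.1)}, so \eqref{eq:one} is tight and
Lemma~\ref{lem:safe}{\sf (2)} applies. By symmetry, let player $1$ pay $1$
surely.

Next, $X\ne\{\f\}$. Indeed, the only best response to $\f$ is $1^*$, since it
costs $0$ and every other strategy costs more. Against $1^*$, player $1$ would
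switch from $\f$ to $2^*$ and pay $0$.

So $X\setminus\{\f\}$ is non-empty, and $\mu(a,b)=1$ for all
$a\in X\setminus\{\f\}$ and $b\in Y$. By {\sf (P.2)}, all such $a$ and $b$ are
non-adjacent vertices. Player $2$ therefore pays $1$ against
$X\setminus\{\f\}$ and $2$ against $\f$, so that $\E_2(\p)=1+p_1(\f)$. Now
\eqref{eq:one} gives $\f\notin X$.
\end{proof}

By Lemma~\ref{lem:vertices}, both players pay $1$ surely. If one support missed
some $N[v]$, the other player could switch to $v^*$ and pay $0$ surely. Hence
both $X$ and $Y$ meet every $N[v]$. For $v\in X$, a vertex of $Y\cap N[v]$ is not
adjacent to $v$, so it is $v$ itself. Thus $X\subseteq Y$. By
Lemma~\ref{lem:vertices} again, no two vertices of $X$ are adjacent, and $X$ is a
kernel.

The game is built in polynomial time and its costs lie in $\{0,1,2,n\}$, so the
hardness is strong.
\end{proof}

The hypotheses of Theorem~\ref{thm:players} are among those
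of~\cite[Theorem 5.1]{MM16}, so that theorem follows.

\subsection{Concrete $\NP$-Hardness Result}

Combining Theorem~\ref{thm:players} with Proposition~\ref{prop:wee}
recovers~\cite[Theorem 5.12]{MM16}.

\begin{theorem}\label{thm:concrete}
Let $\gamma>0$, $0<\lambda\le1$, and $\nu(x)=x^r$ with $r\ge2$. If $\V$ is
$\E+\gamma\Var$, or $\E+\gamma\SD$, or
$\lambda(\E+\gamma\Var)+(1-\lambda)\V^\nu$, then \EQ\ is strongly $\NP$-hard on
games with two players.
\end{theorem}

\section{Epilogue}
\label{sec:epilogue}

Both reductions use \emph{Weak-Equilibrium-for-Expectation} only through
Lemma~\ref{lem:safe}{\sf (3)}. Hardness therefore holds for every
$(\E+\R)$-valuation under which a best response that supports a safe strategy
is itself riskless. The players may even use different valuations of this kind.

\emph{Risk-Positivity} alone is not enough. As observed in~\cite{MM16},
$\V^\nu$ is an $(\E+\R)$-valuation whose equilibria always exist, since they are
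the Nash equilibria for the costs $\nu(\mu_i)$.

Finally, our route bypasses the \emph{Mixed-Player-Has-Pure-Neighbors} property
of~\cite{MM16}. It does not address the conjecture made there, that this
property holds on two ordered links for all concave sums of even moments. By
Theorem~\ref{thm:links}, hardness for those valuations does not depend on the
conjecture.

\end{document}
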